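\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wev}{\mathcal{W}^{\mathrm{ev}}(c,\lambda)}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gr}{\operatorname{gr}}
\allowdisplaybreaks

\begin{document}
\pagestyle{plain}

\title{A computer-free construction of the universal even spin $\cW_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kanade and Linshaw on the existence and uniqueness of the two-parameter vertex algebra of type $\cW(2,4,6,\dots)$ generated in weights $2$ and $4$. All calculations are done by hand. We obtain the algebra over $\C[c,\lambda]$ in its original normalization, together with its free generation, simplicity and universal property. The universal property requires only the OPEs of total weight at most $10$, instead of $14$.
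\end{abstract}

\maketitle

\section{Introduction}

The principal $\cW$-algebra of a simple Lie algebra has one free generator for each basic invariant of the Weyl group \cite{FF,FBZ}. Along a classical series, the operator product expansions (OPEs) of low weight vary rationally with the rank. This suggests that the whole series is governed by a single vertex algebra with two parameters and infinitely many generators. In type $A$, such an algebra was constructed by Linshaw \cite{L}.

\subsection{Even spin $\cW_\infty$-algebra}
In types $B$, $C$ and $D$, the generators that persist as the rank grows have weights $2,4,6,\dots$. Candu, Gaberdiel, Kelm and Vollenweider \cite{CGKV} solved the Jacobi identities for such fields by computer up to total weight $16$. They found two parameters and conjectured that the pattern continues.

Kanade and Linshaw \cite{KL} proved the conjecture. Their proof starts from a computer solution in the same range, extends it to all weights by an induction in six lemmas, and obtains a vertex algebra from the De Sole--Kac correspondence \cite{DSK}. Free generation is then deduced from a family of orthosymplectic cosets, using classical invariant theory and a further computer check. Recent constructions of other universal $\cW$-algebras follow the same scheme \cite{CKL1,CKL2}. We know of no other proof of the theorem.

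\subsection{Main result}
Let $\cV$ be a vertex algebra with a conformal vector $L$ of central charge $c$ and a field $W$ of weight $4$. Put
$$W^2=L,\qquad W^4=W,\qquad W^{2i}=W_{(1)}W^{2i-2}\quad(i\ge3).$$
We call $\cV$ \emph{free up to weight $m$} if the ordered monomials in these fields and their derivatives form a basis in each weight $\le m$. When $W$ is primary and $\cV$ is free up to weight $9$, define constants $a,b,d$ by
$$W_{(3)}W=aW+b\,\no{LL}+\cdots,\qquad W_{(0)}W^6=d\,\no{L\partial W^6}+\cdots,$$
where the dots stand for the other monomials. The constants $a_3,a_7,d_{28}$ of \cite[Section 3]{KL} are $8a,5b,d$.

\begin{thm}\label{main}
\begin{enumerate}
\item There is a unique vertex algebra $\Wev$ over $\C[c,\lambda]$ which is freely generated by $L,W^4,W^6,\dots$, with $L$ of central charge $c$, with $W$ primary, and with
\begin{equation}\label{norm}
\begin{split}
a&=32(c-1)(c+24)(2c-1)\lambda,\\
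b&=\tfrac{128}{63}(c-1)(c+24)(2c-1)\big(1-49\lambda^2(c-1)(c-25)\big),\\
d&=\tfrac{4}{21}(2c-1)\big(5-49\lambda(c-1)\big).
\end{split}
\end{equation}
It satisfies $W_{(7)}W\ne0$. It is simple, in the sense that every nonzero ideal contains a nonzero multiple of $\one$.

\item Let $\cV$ be a vertex algebra over a $\C[c,\lambda]$-algebra $R$, generated by fields $L$ and $W$. Suppose that the OPEs of $L$ with $L$ and $W$, and of $W$ with $W$ and $W^6$, are given by the same formulas as in $\Wev$. Then $\cV$ is a quotient of $R\otimes_{\C[c,\lambda]}\Wev$.

\item There is a finite set $\Sigma\subset\C$ with the following property. Let $\cV$ be a vertex algebra over a field $k\supseteq\C$, generated by $L$ and a primary field $W$, free up to weight $9$, and with $c\in k\setminus\Sigma$. Then
\begin{equation}\label{quadric}
75(2c-1)\,b=7a^2+98(c-1)\,ad+168(c-1)(c+24)\,d^2,
\end{equation}
and $\cV$ is a quotient of a freely generated algebra which depends only on $c,a,d$. If $\tau=7a+24(c+24)d$ is nonzero, then \eqref{norm} holds for a unique rescaling of $W$ and a unique $\lambda\in k$, and that algebra is the corresponding specialization of $\Wev$.
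\end{enumerate}
\end{thm}

When $\tau=0$, only the parameter $c$ survives rescaling of $W$. This is the one-parameter branch which is also set aside in \cite{KL}. The computation there is made for generic $c$, and Remark \ref{special} shows that an exceptional set cannot be avoided.

The proof rests on three observations. First, by graded Nakayama it suffices to study the Jacobi identities when $a=b=0$, and there they reduce to a few commutators acting on one vector. Second, for a suitable filtration, all nonlinear terms disappear from the associated graded algebra. What remains is the even part of the Lie conformal algebra $w_\infty$ \cite{Ba}, and the induction on weight becomes a single polynomial identity. Third, the parameters of the type $D$ free field realization can be read off from its last boson. They form a dense set, even for each fixed $c$. This density gives free generation, the relation \eqref{quadric}, and the absence of poles in $c$.

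Several ingredients are due to others. Proving free generation by comparison with algebras of large finite rank is the strategy of \cite{L,KL}, and our Step 2 is a linearized form of the induction there. The count of primary fields in Step 1 appears in \cite{CGKV}, where an equivalent of \eqref{quadric} was first found by computer. The free fields of Step 3 are those of Lukyanov and Fateev \cite{LF}. Proch\'azka \cite{P} used them to describe the even spin algebra, checking closure by computer in low weights. The description of a $\cW$-algebra as an intersection over simple roots is due to Feigin and Frenkel; see \cite{FBZ,BFN}. For generation by fields of low weight, compare \cite[Proposition A.4]{ALY}, and for interpolation in the rank in type $A$, see \cite{GRZ}. None of these results is assumed below.

\section{Vertex algebras}

We use the basic identities of vertex algebras, such as skew-symmetry, the commutator formula and Wick's theorem, as in \cite{K}. Since $\lambda$ is a parameter, we write brackets as $[A_xB]=\sum_{j\ge0}\frac{x^j}{j!}A_{(j)}B$. For $A$ of weight $\Delta$, put $A_m=A_{(m+\Delta-1)}$. A vector is \emph{primary} if $L_1$ and $L_2$ annihilate it. If $W$ is primary of weight $4$, then
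\begin{equation}\label{LW}
[L_m,W_j]=(3m-j)W_{m+j}.
\end{equation}
The Virasoro relations give
\begin{equation}\label{vir}
L_1\no{LL}=3\partial L,\quad L_2\no{LL}=(c+8)L,\quad L_1\partial^2L=10\partial L,\quad L_2\partial^2L=12L.
\end{equation}
For $\Lambda=\no{LL}-\frac3{10}\partial^2L$, we have
\begin{equation}\label{Lambda}
L_1\Lambda=0,\qquad L_2\Lambda=\tfrac15(5c+22)L,\qquad \Lambda_{(3)}=L_0^2+\tfrac15L_0+2\sum_{m\ge1}L_{-m}L_m .
\end{equation}

\subsection{Vertex algebras over commutative rings}
All base rings are commutative $\C$-algebras, and all products are bilinear over the base ring. Conformal vertex algebras are $\mathbb Z$-graded by $L_0$, with weight spaces $\cV[m]$. A \emph{monomial} is $\one$ or a right-nested normally ordered product of fields $\partial^kW^{2i}$, arranged by increasing $i$ and, for fixed $i$, by decreasing $k$. We say that $\cV$ is \emph{freely generated} if the monomials form a basis.

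We use two general facts.
\begin{enumerate}
\item Given a set of generators and bounds on the orders of the poles in their OPEs, there is a free vertex algebra \cite{R}. Extending scalars and taking quotients, we may therefore define vertex algebras by generators and OPE relations.
\item Let $F_\bullet$ be an increasing filtration of $\cV$, stable under $\partial$, with $\one\in F_0$. Suppose that $(F_i)_{(-1)}F_j\subseteq F_{i+j}$, and that $(F_i)_{(k)}F_j\subseteq F_{i+j-1}$ for $k\ge0$. Then $\gr\cV$ is a Poisson vertex algebra whose bracket has degree $-1$ \cite{Li1}.
\end{enumerate}

\subsection{Shapovalov form}
Consider the Virasoro vacuum module and the Verma modules of lowest weights $4$, $6$ and $8$. Their Shapovalov determinants are nonzero polynomials in $c$ \cite[Lecture 8]{KR}. Let $\Sigma$ consist of the zeros of these determinants in weights at most $9$, together with $1,\frac12,-24,-\frac{22}5,-\frac{68}7$. Put
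$$K=\C\big[c,\ (c-\sigma)^{-1}\mid\sigma\in\Sigma\big].$$

If $\cV[0]$ has basis $\one$, we also use the form on $\cV[m]$ defined by
\begin{equation}\label{form}
\langle A,B\rangle\one=(-1)^m\sum_{k\ge0}\tfrac1{k!}(L_1^kA)_{(2m-k-1)}B .
\end{equation}
For a Heisenberg vertex algebra with its standard conformal vector, this is the invariant bilinear form \cite{Li2}. The adjoint of $J_{(k)}$ is then $-J_{(-k)}$. So the form is positive definite on real polynomials of even degree in an orthonormal set of generators and their derivatives.

\section{Main construction}

Steps 1 and 2 bound the family of possible algebras from above. Step 3 produces examples, and Step 4 compares the two.

\subsection{Step 1: Low weights}
In this step $\cV$ is a vertex algebra over a $K$-algebra, $W$ is primary, and $\cV$ is free up to weight $9$.

\begin{lemma}\label{primary}
There are no nonzero primary vectors of weight $7$ or $9$. If $W^6$ is primary, then every primary vector of weight $6$ is a multiple of it.
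\end{lemma}

\begin{proof}
Filter the part of $\cV$ of weight $\le9$ by the Virasoro submodules obtained by adjoining $\one,W,W^6,\no{WW},W^8$ in turn. Each of these vectors is primary modulo the preceding submodule, which contains everything of smaller weight. Up to scalars, the monomials of weight $\le 9$ are the standard Poincar\'e--Birkhoff--Witt descendants of these five vectors. The one exception is $\no{(\partial W)W}$, which equals $\frac12\partial\no{WW}$ modulo $\partial^2\cV[7]$.

Hence, in weights $\le9$, the successive quotients are the vacuum module and the Verma modules of lowest weights $4,6,8,8$. Their Shapovalov determinants are units, so their only primary vectors in this range are multiples of their generators. Both claims follow.
\end{proof}

Write $W_0W=aW+b\no{LL}+b'\partial^2L$. By \eqref{LW}, we have $L_1^2W_0W=6W_2W=L_2W_0W$ and $L_2^2W_0W=24W_4W$. Using \eqref{vir}, we get
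\begin{equation}\label{bprime}
b'=\tfrac1{28}(c-4)\,b,\qquad W_{(7)}W=\tfrac1{168}\,c(5c+22)\,b\,\one .
\end{equation}

\begin{lemma}\label{low}
Suppose that $a=b=0$. Put $X=W^6$ and $\gamma=-\frac25(7c+68)d$. Then $d^2=0$, and
$$[W_xW]=(x+\tfrac12\partial)X,\qquad
[W_xX]=(x+\tfrac38\partial)W^8+\tfrac{\gamma}{6}(x^3+x^2\partial)X+dS,$$
where $S=\big(L_{-2}L_{-1}-3L_{-3}+\frac{c+8}{24}L_{-1}^3\big)X$.
\end{lemma}

\begin{proof}
By \eqref{bprime}, $W_0W=0$. Applying $L_m$ gives $W_mW=0$ for $m\ge0$. Skew-symmetry then gives $W_{-1}W=0$ and the first formula. In modes, it reads
\begin{equation}\label{WW}
[W_m,W_j]=\tfrac12(m-j)X_{m+j}.
\end{equation}
By \eqref{LW}, $X=W_{-2}W$ is primary. For $k\ge-1$, the operator $X_k$ is a multiple of $[W_{k+1},W_{-1}]$, so it kills $W$. By skew-symmetry, $W_mX=0$ for all $m\ge1$.

We now apply Lemma \ref{primary} three times. The vector $W_0X$ is primary, so $W_0X=\gamma X$ for some scalar $\gamma$. Next, $W_{-1}X-\frac\gamma3L_{-1}X$ is primary, so it vanishes. Finally, for $Z=W_{-3}X-\frac38L_{-1}W_{-2}X$, we compute
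\begin{align*}
L_1Z&=-\tfrac58\gamma L_{-1}^2X,& L_2Z&=-\tfrac{15}8\gamma L_{-1}X,\\
L_1S&=\tfrac14(7c+68)L_{-1}^2X,& L_2S&=\tfrac34(7c+68)L_{-1}X.
\end{align*}
So $Z+\frac{5\gamma}{2(7c+68)}S$ is primary, and it vanishes. The coefficient of $\no{L\partial X}$ shows that $Z=dS$ and that $\gamma$ has the stated value. This proves the second formula.

It remains to apply $W_3$ to $Z=dS$. By \eqref{WW}, $W_mW_{-m}X=mX_0X$ for $m\ge1$. The case $m=1$ gives $X_0X=\frac43\gamma^2X$. Also $X_1X=\frac23W_2W_{-1}X=0$, so $W_3W_{-2}X=0$. Since $[W_3,L_{-1}]=6W_2$, we obtain
$$W_3Z=(3-\tfrac38\cdot 12)X_0X=-2\gamma^2X.$$
On the other hand, \eqref{LW} gives
$$W_3S=\big(36-36+\tfrac{c+8}{24}\cdot120\big)\gamma X=5(c+8)\gamma X.$$
Therefore $0=\gamma\big(2\gamma+5(c+8)d\big)=\frac6{25}(7c+68)(c+24)d^2$, and so $d^2=0$.
\end{proof}

\subsection{Step 2: Induction}
In this step the base ring is arbitrary. We begin with the linear problem.

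\begin{lemma}\label{linear}
Let $e_3$ be an element of a Lie conformal algebra. For odd $j\geq 3$, put $e_{j+2}=\frac1{j+3}(e_3)_{(1)}e_j$. If
\begin{equation}\label{winf}
[e_i{}_{\,x}\,e_j]=\big(i\partial+(i+j)x\big)e_{i+j-1}
\end{equation}
holds for $(i,j)=(3,3)$ and $(3,5)$, then it holds for all odd $i,j\ge3$.
\end{lemma}

\begin{proof}
The case $(5,3)$ follows by skew-symmetry. Let $M\ge10$ be even, and assume \eqref{winf} for $i+j<M$. Put $G_i(x)=[e_i{}_{\,x}\,e_{M-i}]$ and $D=\partial+x+y$. For $i+j+k=M+1$, the Jacobi identity for $e_i,e_j,e_k$ reads
\begin{equation}\label{jac}
(jx-iy)\,G_{i+j-1}(x+y)=(jD+ky)\,G_i(x)-(iD+kx)\,G_j(y).
\end{equation}

Suppose that $G_3$ has degree $\ell\ge2$ in $x$. Take $i=j=3$, and compare the terms of highest degree in $x,y$. We see that $G_5$ has the same degree and leading coefficient as $G_3$, and that
$$3(x-y)(x+y)^\ell=3(x^{\ell+1}-y^{\ell+1})+(M-2)(x^\ell y-xy^\ell).$$
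The coefficient of $x^\ell y$ gives $3(\ell-1)=M-2$, so $\ell\ge4$. The coefficient of $x^{\ell-1}y^2$ then gives $\binom\ell2=\ell$, which is false. Hence $G_3$ has degree at most $1$.

The polynomials $(i\partial+Mx)e_{M-1}$ satisfy \eqref{jac}, and so do the differences $E_i=G_i-(i\partial+Mx)e_{M-1}$. By the definition of $e_{M-1}$, the difference $E_3$ is independent of $x$. The case $i=j=3$ gives $3E_5=(5-M)E_3$. Now take $(i,j)=(3,5)$ and $(x,y)=(3s,5s)$. The left side of \eqref{jac} vanishes, so
$$0=\big(\partial+(M+1)s\big)(5E_3-3E_5)=M\big(\partial+(M+1)s\big)E_3 .$$
Thus $E_3=0$. Finally, \eqref{jac} with $i=3$ shows that $E_j=0$ implies $E_{j+2}=0$.
\end{proof}

\begin{prop}\label{span}
Let $\cV$ be generated by a conformal vector $L$ and a field $W$ of weight $4$, not necessarily primary. Suppose that $L_{(k)}W$, $W_{(k)}W$ and $W_{(k)}W^6$ are linear combinations of monomials for all $k\ge0$. Then the monomials span $\cV$.

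If moreover $\cV$ is free up to some weight $m\ge9$, then the following hold.
\begin{enumerate}
\item The coefficient of $\partial W^6$ in $W_{(0)}W$ is $\frac12$, and that of $\partial W^8$ in $W_{(0)}W^6$ is $\frac38$.
\item $\cV$ remains free up to weight $m$ when $W$ is replaced by $W+t\Lambda$, for any scalar $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider words built from $L$ and $W$ using $\partial$ and the products ${}_{(k)}$ with $k\ge-1$. The \emph{height} of a word counts $1$ for each $L$, $3$ for each $W$, and $-1$ for each product with $k\ge0$. Heights are positive, and $W^{2i}$ has height $2i-1$. For $j\ge0$, let $F_j$ be the span of $\one$ and the words of height $\le j$, and put $F_{-1}=0$. Then $\gr\cV$ is a Poisson vertex algebra. By construction, it is generated as such by the images of $L$ and $W$.

We denote images in $\gr\cV$ by the same letters. The monomials of weight $\le3$ have height $\le1$, so $W$ is primary in $\gr\cV$. The only monomials of weight $\le7$ and height $\ge5$ are $W^6$ and $\partial W^6$. The only ones of weight $\le9$ and height $\ge7$ are $W^8$ and $\partial W^8$. So in $\gr\cV$, for some scalars $\theta,\theta'$,
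$$[W_xW]=(x+\theta\partial)W^6,\qquad [W_xW^6]=(x+\theta'\partial)W^8 .$$
By \eqref{LW}, $W^6$ and $W^8$ are primary in $\gr\cV$. Applying $L_1$ to $W_{-3}W$ and $W_{-3}W^6$ gives
\begin{equation}\label{theta}
(12\theta-6)W^6=0,\qquad(16\theta'-6)W^8=0\qquad\text{in }\gr\cV.
\end{equation}

Thus Lemma \ref{linear} applies with $e_3=W$, and $e_{2i-1}$ is a nonzero multiple of $W^{2i}$. By \eqref{winf} and \eqref{LW}, every $W^{2i}$ with $i\ge2$ is primary in $\gr\cV$. So the span of the $\partial^kW^{2i}$, $i\ge1$, is closed under the bracket. By the Leibniz rule, it generates $\gr\cV$ as a commutative algebra. By induction on $j$, the space $F_j$ is therefore spanned by the monomials of height $\le j$.

This proves the first claim, and (1) now follows from \eqref{theta}. For (2), note that $\Lambda\in F_2$. So the replacement changes each monomial by a combination of monomials of smaller height.
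\end{proof}

We now form a universal family. For each $k\ge0$ with $k\ne1$, write $W_{(k)}W$ and $W_{(k)}W^6$ as general linear combinations of the monomials of the correct weight. Give the two coefficients in Proposition \ref{span}(1) the values found there, and let the others be indeterminates. Let $P$ be the polynomial ring over $K$ in these indeterminates. Let $U$ be the vertex algebra over $P$ generated by a Virasoro field $L$ of central charge $c$ and a primary field $W$ of weight $4$, subject to these relations. By Proposition \ref{span}, the monomials span $U$.

There is a second grading, by \emph{order}, in which $K$ and $L$ have order $0$ and $W$ has order $1$. Each indeterminate receives the order which makes its relation homogeneous. These orders are all positive. In particular, $a$ and $d$ have order $1$, and $b$ has order $2$.

Let $I\subseteq P$ be generated by the coefficients of all linear relations among the monomials of weight $\le9$ in $U$. This is a homogeneous ideal. Put
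$$\cR=P/I,\qquad \cU=U/IU .$$
Then $\cU$ is free up to weight $9$ over $\cR$, and by construction it has the following property.

\begin{itemize}
\item[$(*)$] Let $\cV$ be a vertex algebra over a $K$-algebra $R$, with $W$ primary, which is free up to weight $9$. Then there are homomorphisms $\cR\to R$ and $R\otimes_\cR\cU\to\cV$ preserving $c,a,b,d$ and $L,W$, respectively.
\end{itemize}

\begin{lemma}\label{upper}
The $K$-algebra $\cR$ is generated by $a,b,d$, and $d^2=\kappa_1a^2+\kappa_2ad+\kappa_3b$ for some $\kappa_1,\kappa_2,\kappa_3\in K$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{low} to $\cU/(a,b)\cU$. In $\cR/(a,b)$, every indeterminate becomes a multiple of $d$, and $d^2=0$. So $a,b,d$ generate the ideal spanned by the elements of positive order. By induction on the order, they generate $\cR$. The relation is the order $2$ part of the statement $d^2\in(a,b)$.
\end{proof}

\subsection{Step 3: A free field realization}
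Let $\pi$ be the Heisenberg vertex algebra over $\C[h]$ with generators $J_1,\dots,J_n$ and OPEs $J_i(z)J_j(w)\sim\delta_{ij}(z-w)^{-2}$. We identify it with the polynomial ring in the variables $\partial^kJ_i$. The \emph{leading term} of an element is its component of highest degree in these variables. Leading terms multiply under normally ordered products.

Let $\bar A$ denote the part of $A$ which contains no derivatives, and put $p_k=\sum_iJ_i^k$. Suppose that $A,B$ have weights $\Delta,\Delta'$. By Wick's theorem, the component of $[A_xB]$ of degree $\Delta+\Delta'-2$ is
$$\{\bar A_x\bar B\}=\sum_i\frac{\partial\bar B}{\partial J_i}\,(x+\partial)\frac{\partial\bar A}{\partial J_i}.$$
In particular,
\begin{equation}\label{power}
\{p_i{}_{\,x}\,p_j\}=ij\Big(x+\frac{i-1}{i+j-2}\,\partial\Big)p_{i+j-2}.
\end{equation}

Take $n\ge10$ and put $N=2n-1$. For $r\in\C^n$, write $J_r=\sum_ir_iJ_i$. Choose the simple roots $r$ of $D_n$ so that the corresponding $J_r$ are $J_2+J_1$ and $J_i-J_{i-1}$, $2\le i\le n$. For a simple root $r$, let $\cA_r\subseteq\pi$ be generated by the Virasoro field $\frac14J_r^2+\frac h2\partial J_r$ and the fields $J_s$ with $s\perp r$. Put $\cA=\bigcap_r\cA_r$.

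\begin{lemma}\label{jets}
The $\C[h]$-module $\pi/\cA$ is torsion-free. The leading term of an element of $\cA$ of weight less than $n$ is a polynomial in $h$ and the $\partial^kp_{2i}$ with $i<n$. The latter are algebraically independent.
\end{lemma}

\begin{proof}
Let $G$ be the Weyl group. Its invariant ring is freely generated by $p_2,\dots,p_{2n-2}$ and $J_1\cdots J_n$. Call these $y_1,\dots,y_n$. Their Jacobian is a nonzero multiple of the product of the $J_r$ over the positive roots \cite[Chapter 3]{H}. By the chain rule, every polynomial in the $\partial^kJ_i$ is uniquely a polynomial in the $\partial^ky_j$, $k\ge1$, with coefficients in $\C(J_1,\dots,J_n)$. The denominators are products of roots. In particular, the $\partial^ky_j$ with $k\ge0$ are algebraically independent.

For a root $r$, let $\cD_r$ be the differential algebra generated by $J_r^2$ and the $J_s$ with $s\perp r$. For simple $r$, the algebra $\cA_r$ is spanned by ordered products of its generators and their derivatives. The leading terms of these products form a $\C$-basis of $\cD_r$. So the leading term of any element of $\cA_r$ lies in $\cD_r[h]$. By subtracting leading terms one at a time, we also see that $\pi/\cA_r$ is torsion-free. Hence so is $\pi/\cA$.

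Suppose that $\phi\in\cD_r$ for all simple $r$. Then $\phi$ is $G$-invariant, so $\phi\in\cD_r$ for every root $r$. Expand $\phi$ in the $\partial^ky_j$ as above. By uniqueness, its coefficients are $G$-invariant. The Jacobian of the $y_j$ with respect to $J_r^2$ and coordinates on $r^\perp$ is not divisible by $J_r$. So the coefficients have no pole along $J_r=0$, for any $r$. They are therefore polynomials in the $y_j$. In weight less than $n$, the invariant $J_1\cdots J_n$ cannot occur.
\end{proof}

We next write down elements of $\cA$ of weights $2$ and $4$ by induction on the rank. Put $J=J_n$, and denote its derivatives by primes. A superscript ${}^-$ denotes the corresponding object in rank $n-1$. Set
$$\rho=(n-1)h=\tfrac12(N-1)h,\qquad f=1-(N-2)(N-3)h^2,\qquad T=\tfrac12J^2+\rho J'.$$
Starting from $L=\Omega=0$ in rank $0$, define $L=L^-+T$ and
\begin{equation}\label{Omega}
\begin{split}
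\Omega={}&\Omega^-+8hJ'L^--4hJ\partial L^--h^2\partial^2L^-\\
&+J^4+4\rho J^2J'+\big(4\rho^2+\tfrac f2\big)J'^2+\big(2-\tfrac f2\big)JJ''+\tfrac\rho6(8-f)J''' .
\end{split}
\end{equation}
Then $\bar L=\frac12p_2$ and $\bar\Omega=p_4$. The field $L$ is a conformal vector of central charge $c=\sum_{i=1}^n\big(1-12(i-1)^2h^2\big)$, that is,
\begin{equation}\label{cc}
2c-1=N(1+h^2)-N^3h^2 .
\end{equation}

\begin{lemma}\label{member}
The fields $L$ and $\Omega$ lie in $\cA$.
\end{lemma}

\begin{proof}
Let $\Phi=(h\partial+J_n)\cdots(h\partial+J_1)\one$. If $J_r=J_i-J_{i-1}$ and $J_s=J_i+J_{i-1}$, then
$$(h\partial+J_i)(h\partial+J_{i-1})=h^2\partial^2+hJ_s\partial+\big(\tfrac14J_s^2+\tfrac h2J_s'\big)-\big(\tfrac14J_r^2+\tfrac h2J_r'\big).$$
So $\Phi\in\cA_r$. The substitution $J_1\mapsto-J_1$ changes the sign of $\Phi$, and this handles the remaining simple root. Hence $\Phi\in\cA$, and the series $B=\Phi(\frac\epsilon2)\Phi(-\frac\epsilon2)\one$ has coefficients in $\cA$.

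By Wick's theorem, $B$ is obtained from $B^-$ by applying $\epsilon^{-2}+(h\partial_z+J(z))(h\partial_w+J(w))$, where $J(z)=e^{\epsilon\partial/2}J$, $J(w)=e^{-\epsilon\partial/2}J$, $\partial_z=\frac12\partial+\partial_\epsilon$ and $\partial_w=\frac12\partial-\partial_\epsilon$. This operator expands as
\begin{align*}
(\epsilon^{-2}-h^2\partial_\epsilon^2)&+\big(\tfrac{h^2}4\partial^2+hJ\partial+J^2-hJ'\epsilon\partial_\epsilon\big)\\
&+\epsilon^2\big(\tfrac h8J''\partial+\tfrac14(JJ''-J'^2)-\tfrac h{24}J'''\epsilon\partial_\epsilon\big)+\cdots .
\end{align*}
Define $g_m\in\C(h)^\times$ for $m\in\mathbb Z$ by $g_0=1$ and $g_{m+1}=(1-2m(2m+1)h^2)g_m$. Write $B=\sum_{k\ge0}g_{n-k}V_k\,\epsilon^{2k-2n}$. Since $g_{n-1}=fg_{n-2}$, we find $V_0=\one$, $V_1=2L$, and
$$V_2=V_2^-+\big(\tfrac{h^2}4\partial^2+hJ\partial+J^2+2(\rho-h)J'\big)2L^-+f\big(\tfrac14(JJ''-J'^2)+\tfrac\rho{12}J'''\big).$$
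These fields are polynomial in $h$, so they lie in $\cA$ by Lemma \ref{jets}. Finally, $\no{TT}=T^2+\frac12JJ''+\frac\rho3J'''$. It follows that $4\no{LL}-2V_2$ satisfies the recursion \eqref{Omega}, and so it equals $\Omega$.
\end{proof}

\begin{prop}\label{free}
There is a field $\widehat W\in\cA[4]$, whose leading term is a nonzero constant multiple of $p_4$, such that $\cA$ is free up to weight $n-1$ with respect to $L$ and $\widehat W$. It satisfies
$$L_1\widehat W=0,\qquad L_2\widehat W=\eta L,\qquad \widehat W_{(3)}\widehat W\equiv\alpha\widehat W+\beta\no{LL}\pmod{\partial^2L},$$
where, with $u=1$ and $v=N^3h^2$,
\begin{equation}\label{uv}
\eta=7(2c-1)u+4v,\qquad\alpha=38(2c-1)u+36v,\qquad\beta=-\tfrac{100}3uv .
\end{equation}
\end{prop}

\begin{proof}
Let $\widehat W\in\cA[4]$ have leading term a nonzero constant multiple of $p_4$. By \eqref{power}, the leading term of $\widehat W^{2i}$ is a nonzero constant multiple of $p_{2i}$. Lemma \ref{jets} and induction on the degree then show that $\cA$ is free up to weight $n-1$. In particular this applies to $\Omega$, so we can write
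$$L_1\Omega=\mu\,\partial L,\qquad L_2\Omega=\nu L,\qquad\Omega_{(3)}\Omega\equiv\alpha_0\Omega+\beta_0\no{LL}\pmod{\partial^2L}.$$
Each of these four constants can be found from a single coefficient.

On polynomials in $J$ and its derivatives, $L_1$ and $L_2$ act as
$$-2\rho\,\partial_J+2J\partial_{J'}+6J'\partial_{J''}+\cdots\qquad\text{and}\qquad\tfrac12\partial_J^2-6\rho\,\partial_{J'}+6J\partial_{J''}+\cdots .$$
Only the second line of \eqref{Omega} contributes to the coefficients of $JJ'$ in $L_1\Omega$ and $J^2$ in $L_2\Omega$. These coefficients give
$$\mu=12-f,\qquad\nu=36-48\rho^2-6f .$$

Let $A_i$ and $C_i$ be the derivative-free parts of $\partial\Omega/\partial J_i'$ and $\partial\Omega/\partial J_i''$. By Wick's theorem,
$$\overline{\Omega_{(3)}\Omega}=72p_4+6\sum_i\big(8J_i^3C_i-A_i^2\big).$$
The first term is the double contraction of $p_4$ with itself, and the sum comes from the single contractions. By \eqref{Omega}, $A_n=4\rho J^2+4hp_2^-$ and $C_n=(2-\frac f2)J$. For $i<n$, the only term of $A_i$ which involves $J$ is $-4hJJ_i$, and $C_i$ is linear. The coefficients of $J^2J_1^2$ and $J^4$ therefore give
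$$\tfrac12\beta_0=-6(32\rho h+16h^2)=-96Nh^2,\qquad\alpha_0+\tfrac14\beta_0=168-96\rho^2-24f .$$

Now take $\widehat W=\frac{5N}{12}\big(\Omega-\frac\mu{10}\partial^2L\big)$. Then $L_1\widehat W=0$ by \eqref{vir}. We have $(\partial^2L)_{(3)}=6L_0$, and by skew-symmetry the product ${}_{(3)}$ is commutative on $\cA[4]$ modulo $\partial^2L$. Hence
\begin{align*}
\eta&=\tfrac{5N}{12}\big(\nu-\tfrac65\mu\big)=7N(1+h^2)-3N^3h^2,\\
\alpha&=\tfrac{5N}{12}\big(\alpha_0-\tfrac{24}5\mu\big)=38N(1+h^2)-2N^3h^2,\\
\beta&=\big(\tfrac{5N}{12}\big)^2\beta_0=-\tfrac{100}3N^3h^2 .
\end{align*}
By \eqref{cc}, this is \eqref{uv}.
\end{proof}

\begin{lemma}\label{dict}
Specialize $h$ to a complex number for which $c\notin\Sigma$, and put $t=5\eta/(5c+22)$. Then $W=\widehat W-t\Lambda$ is primary, and the specialization of $\cA$ is free up to weight $n-1$ with respect to $L$ and $W$. Its constants satisfy $d=t/2$ and
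\begin{equation}\label{abd}
\begin{gathered}
25(2c-1)u=(18c+12)d-a,\qquad 100v=7a+(136-76c)d,\\
b=-\tfrac{100}3uv+2ad-8(c-4)d^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The first claims follow from \eqref{Lambda} and Proposition \ref{span}(2), applied to the subalgebra generated by $L$ and $\widehat W$.

To find $d$, let $w_k$ be the leading term of $\widehat W^k$. By \eqref{power},
$$\{w_2{}_{\,x}\,w_k\}=(\partial+kx)w_k,\quad\{w_4{}_{\,x}\,w_4\}=(x+\tfrac12\partial)w_6,\quad\{w_4{}_{\,x}\,w_6\}=(x+\tfrac38\partial)w_8 .$$
We have $\bar W=w_4-tw_2^2$. Modulo terms of degree at least three in the $w_k$ and their derivatives, the Leibniz rule gives $\overline{W^6}\equiv w_6-16tw_2w_4$ and
$$\{\bar W_x\overline{W^6}\}\equiv(x+\tfrac38\partial)\big(w_8-28tw_2w_6-64tw_4^2\big)+\tfrac t2\big(w_2\partial w_6-3w_6\partial w_2\big).$$
The coefficient of $x$ is $\overline{W^8}$, so the last term shows that $d=t/2$.

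By \eqref{Lambda}, $\Lambda_{(3)}W=\frac{84}5W$ and $\Lambda_{(3)}\Lambda\equiv\frac25(5c+64)\no{LL}$ modulo $\partial^2L$. Expanding $\widehat W_{(3)}\widehat W$ with $\widehat W=W+t\Lambda$ gives
$$\alpha=a+\tfrac{168}5t,\qquad\beta+\alpha t=b+\tfrac25(5c+64)t^2 .$$
By \eqref{uv}, $9\eta-\alpha=25(2c-1)u$ and $7\alpha-38\eta=100v$. Substituting $t=2d$ and $\eta=\frac25(5c+22)d$ yields \eqref{abd}.
\end{proof}

\subsection{Step 4: Free generation}
From now on $u,v$ are indeterminates of order $1$, and we use \eqref{abd} to define $a,b,d\in K[u,v]$. The linear forms on the right in the first line of \eqref{abd} have determinant $-10(5c+22)$. So $a$ and $d$ are well defined, and $K[u,v]=K[a,d]$. Eliminating $u$ and $v$ from \eqref{abd} gives exactly \eqref{quadric}.

For each $n\geq 10$ and each $c_0\in\C$, we can choose $h$ in \eqref{cc} so that $c=c_0$. The parameters of the resulting algebra are
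\begin{equation}\label{points}
(c,u,v)=\Big(c_0,\ 1,\ \frac{N^2(N+1-2c_0)}{N^2-1}\Big).
\end{equation}
For fixed $c_0$, the last coordinate tends to infinity with $n$. This has the following consequence.

\begin{itemize}
\item[$(**)$] Fix $c_0\in\C$. A homogeneous polynomial in $u,v$ which vanishes at the points \eqref{points} for all large $n$ is zero.
\end{itemize}

\begin{thm}\label{generic}
We have $\cR\cong K[u,v]=K[a,d]$, and $\cU$ is freely generated.
\end{thm}

\begin{proof}
By Lemma \ref{dict} and $(*)$, each point \eqref{points} with $c_0\notin\Sigma$ gives a homomorphism $\cR\to\C$, at which $a,b,d$ take the values \eqref{abd}. By $(**)$, every homogeneous relation among $a,b,d$ in $\cR$ therefore holds in $K[u,v]$. So Lemma \ref{upper} gives a graded surjection $\cR\to K[u,v]$.

In $K[a,d]$, compare the coefficients of $d^2$ in the relation of Lemma \ref{upper}, using \eqref{quadric}. We get
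$$168(c-1)(c+24)\,\kappa_3=75(2c-1),$$
so $\kappa_3$ is a unit. Hence $\cR$ is generated by $a$ and $d$, and the surjection is an isomorphism.

The monomials span $\cU$. Consider a linear relation among those of weight $m$, which we may take to be homogeneous in order. By $(*)$, it specializes to a relation in the free field algebra at each point \eqref{points} with $c_0\notin\Sigma$. For $n>m$ there are no nontrivial relations there. By $(**)$, all its coefficients are zero.
\end{proof}

In $\cU$, put $\widehat W=W+2d\Lambda$. By Proposition \ref{span}(2), the monomials formed from $L$ and $\widehat W$ are also a basis. Let $\widehat\cU$ be their span over $\C[c,u,v]$.

\begin{thm}\label{poly}
$\widehat\cU$ is a freely generated vertex algebra over $\C[c,u,v]$. In each weight, the Gram determinant of \eqref{form} on its monomials is nonzero and homogeneous in $u,v$.
\end{thm}

\begin{proof}
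Consider a coefficient in the expansion of a product of two such monomials. It has the form $\psi(c,u,v)/q(c)$ in lowest terms, with $\psi$ homogeneous in $u,v$. Take $n$ larger than the weights involved. For all but finitely many values of $h$, this coefficient specializes to the corresponding structure constant of $\cA$, by $(*)$. By Proposition \ref{free}, that structure constant is a polynomial in $h$. Thus $q(c(h))$ divides $\psi(c(h),1,N^3h^2)$ in $\C[h]$.

Suppose that $q(c_0)=0$. Then $\psi$ vanishes at the point \eqref{points} for all large $n$. By $(**)$, $c-c_0$ divides $\psi$, which is a contradiction. So $q$ is constant, and $\widehat\cU$ is closed under all products.

The Gram determinant in weight $m$ is homogeneous because each monomial is homogeneous in order. To see that it is nonzero, take $h=0$ and $n>m$ large, so that $c=n\notin\Sigma$. Then $L$ is the standard conformal vector, and the monomials of weight $m$ become linearly independent real polynomials of even degree. The form is positive definite on their real span.
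\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Define $a,d\in\C[c,\lambda]$ by \eqref{norm}. Both are divisible by $2c-1$, so the first line of \eqref{abd} defines $u,v\in\C[c,\lambda]$. Set
$$\Wev=\C[c,\lambda]\otimes_{\C[c,u,v]}\widehat\cU .$$
In this algebra $L_1\widehat W=0$, and
$$L_2\widehat W=\big(7(2c-1)u+4v\big)L=\tfrac25(5c+22)d\,L .$$
So $W=\widehat W-2d\Lambda$ is primary. By Proposition \ref{span}(2), $\Wev$ is freely generated by $L,W^4,W^6,\dots$.

After extending scalars to $K[\lambda]$, the algebra becomes $K[\lambda]\otimes_\cR\cU$. So its constants $a,d$ are the prescribed ones, and $b$ is given by \eqref{quadric}. That equation can be rewritten as
$$75(2c-1)\,b=\frac{7}{24(c+24)}\big((c-1)\tau^2-25(c-25)a^2\big).$$
Here $\tau=\frac{160}7(c+24)(2c-1)$, which gives the value of $b$ in \eqref{norm}. By \eqref{bprime}, $W_{(7)}W\ne0$.

Any other algebra with the defining properties in (1) has the same structure constants over $K[\lambda]$, by $(*)$ and Theorem \ref{generic}. Hence it has the same structure constants over $\C[c,\lambda]$.

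For simplicity, note that $a/\tau$ is transcendental over $\C(c)$. So a nonzero homogeneous element of $K[a,d]$ remains nonzero in $K[\lambda]$. By Theorem \ref{poly}, the form \eqref{form} on $\Wev$ is therefore nondegenerate. A nonzero ideal is graded by $L_0$, so it contains a nonzero homogeneous vector $B$. It then contains $\langle A,B\rangle\one$, which is nonzero for some $A$.

(2) Let $\cW'$ be the vertex algebra over $\C[c,\lambda]$ defined by the generators $L,W$ and the four OPEs. By Proposition \ref{span}, it is spanned by monomials. It maps onto $\Wev$, where the monomials are linearly independent. Hence $\cW'\cong\Wev$, and (2) follows.

(3) The field $k$ is a $K$-algebra. By $(*)$ and Theorem \ref{generic}, equation \eqref{quadric} holds, and $\cV$ is a quotient of the freely generated algebra $k\otimes_{K[a,d]}\cU$. Rescaling $W$ multiplies $a$, $d$ and $\tau$ by the same factor. If $\tau\ne0$, there is a unique rescaling for which $\tau=\frac{160}7(c+24)(2c-1)$. The first line of \eqref{norm} then determines $\lambda$, and the other two lines follow. So $k\otimes_{K[a,d]}\cU$ is the specialization of $\Wev$ at $(c,\lambda)$.
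\end{proof}

\begin{remark}\label{special}
The set $\Sigma$ in Theorem \ref{main}(3) cannot be empty. At $c=\frac12$, the constants \eqref{norm} vanish for every $\lambda$. On the other hand, the fiber of $\widehat\cU$ at $c=\frac12$ and $v\ne0$ is freely generated. By \eqref{abd}, its primary field $W$ has $a=21d\ne0$, so $\tau\ne0$.
\end{remark}

\end{document}
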